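# A short proof of the sharp Adams inequality for critical Riesz potentials on $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontana and Morpurgo proved that Adams' sharp exponential inequality holds on all of $\mathbb R^n$ under the condition $\|f\|_{n/\alpha}^{n/\alpha}+\|I_\alpha f\|_{n/\alpha}^{n/\alpha}\le1$. We give a short, self-contained proof. By subtracting a local average, we bound $|I_\alpha f|$ pointwise by a potential of $\max\{|f|,|I_\alpha f|\}$ whose kernel has the same singularity and better decay. The argument also covers Riesz-like kernels of arbitrary sign, the Moser–Trudinger inequalities on $W^{\alpha,n/\alpha}(\mathbb R^n)$, and measures of trace type.

## 1. Introduction and main results

Throughout the paper $B_r=B(0,r)$ and
$$0<\alpha<n,\qquad p=\frac n\alpha,\qquad q=\frac n{n-\alpha}.$$
By the Hardy–Littlewood–Sobolev theorem, the Riesz potential
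$$I_\alpha f(x)=\int_{\mathbb R^n}|x-y|^{\alpha-n}f(y)\,dy$$
is bounded from $L^a$ to $L^{na/(n-\alpha a)}$ when $1<a<p$. At the endpoint $a=p$, Adams [A] proved that
$$\int_E\exp\Big[\frac{|I_\alpha f|^q}{|B_1|}\Big]dx\le C|E|$$
if $\|f\|_p\le1$ and $f$ vanishes outside the set $E$ of finite measure. Dilations show that no uniform bound survives if the support condition is simply dropped. Fontana and Morpurgo showed that it can be traded for a condition on $\|I_\alpha f\|_p$. To state their result, let
$$\exp_N(\tau)=\sum_{k>N}\frac{\tau^k}{k!},\qquad N=\lceil p-2\rceil .$$

**Theorem 1** ([FM2]). *There is $C=C(\alpha,n)$ such that, if $f$ has compact support and*
$$\|f\|_p^p+\|I_\alpha f\|_p^p\le1,\tag{1}$$
*then for every measurable $E$ with $|E|<\infty$*
$$\int_E\exp\Big[\frac{|I_\alpha f|^q}{|B_1|}\Big]dx\le C(1+|E|),\qquad \int_{\mathbb R^n}\exp_N\Big[\frac{|I_\alpha f|^q}{|B_1|}\Big]dx\le C.$$
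*The constant $|B_1|^{-1}$ cannot be increased in the second inequality, nor in the first for any given $E$ with $|E|>0$.*

The purpose of this paper is to prove Theorem 1 in a simpler way. Let $u=I_\alpha f$, $K(x)=|x|^{\alpha-n}$ and $\rho=|B_1|^{-1}\chi_{B_1}$. The starting point is the identity
$$u=(K-\rho*K)*f+\rho*u,$$
which gives
$$|u|\le\big(|K-\rho*K|+\rho\big)*\max\{|f|,|u|\}.\tag{2}$$
By (1), the function $\max\{|f|,|u|\}$ lies in the unit ball of $L^p$. The kernel in (2) is $K+O(1)$ near the origin, so the exponential constant is unchanged. At infinity it is $O(|x|^{\alpha-n-1})$, and therefore, unlike $K$, it belongs to $L^q$ there. For such a kernel the size of the support plays no role, and the ideas of [A] apply directly.

The proof does not need $f$ to have compact support, and this makes the passage to Sobolev spaces immediate. Let $W^{\alpha,p}(\mathbb R^n)$ be the Bessel potential space, and let $P$ and its inverse kernel $K_P$ be one of the following:

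- $P=(-\Delta)^{\alpha/2}$ and $K_P=c_\alpha|x|^{\alpha-n}$, where $c_\alpha=\Gamma(\frac{n-\alpha}2)\big/\big(2^\alpha\pi^{n/2}\Gamma(\frac\alpha2)\big)$;
- $P=\nabla(-\Delta)^{(\alpha-1)/2}$ with $\alpha$ odd, and $K_P=c'_\alpha\, x|x|^{\alpha-n-1}$, where $c'_\alpha=\Gamma(\frac{n-\alpha+1}2)\big/\big(2^\alpha\pi^{n/2}\Gamma(\frac{\alpha+1}2)\big)$;
- $P$ a homogeneous elliptic operator of even order $\alpha$ with real constant coefficients, and $K_P$ its fundamental solution homogeneous of degree $\alpha-n$.

In each case put $\gamma(P)=n\big/\int_{S^{n-1}}|K_P|^q\,d\omega$.

**Theorem 2** ([FM2, Thm. 3]). *There is $C=C(\alpha,n,P)$ such that, if $u\in W^{\alpha,p}(\mathbb R^n)$ and $\|u\|_p^p+\|Pu\|_p^p\le1$, then for every measurable $E$ with $|E|<\infty$*
$$\int_E\exp\big[\gamma(P)|u|^q\big]dx\le C(1+|E|),\qquad\int_{\mathbb R^n}\exp_N\big[\gamma(P)|u|^q\big]dx\le C.$$
*The constant $\gamma(P)$ is sharp, in the same sense as in Theorem 1.*

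For $P=\nabla$, Theorem 2 goes back to Ruf [Ruf] and Li–Ruf [LR]. Lam–Lu [LL] treated $P=\Delta$, and Iula–Maalaoui–Martinazzi [IMM] treated $n=1$, $\alpha=\frac12$. For integer order gradients it also follows from the exact growth inequality of Masmoudi–Sani [MS].

The proof of Theorem 1 in [FM2] starts from the Adams inequality for supports of finite measure, in the form developed in [FM1]. It then uses a perturbation lemma, four lemmas on regularity and integrability of potentials, and a division into six cases according to the position, size and sign of $f$. Later proofs were given by Qin [Q] and Morpurgo–Qin [MQ], along with stronger inequalities with exact growth, which we do not treat. They also start from the finite measure inequality, and combine it with an improved O'Neil lemma and a discretization argument. In this paper the whole passage from finite measure to $\mathbb R^n$ is replaced by (2), and not even Adams' theorem is assumed.

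Several ingredients are borrowed. Splitting off a local average is a classical device. Averages over unit balls appear in [FM2, Lemmas 11, 12], and a local pointwise bound related to (2) is a hypothesis of [FM2, Thm. 5] for kernels that change sign. To our knowledge, however, the bound (2) by a single potential has not been used before.

The inequality for kernels in $L^q$ at infinity, Proposition 5 below, is known: see [A, Thm. 3] for a Bessel kernel, and [FM3, Thm. 7] and [MQ, Sect. 2] for general kernels. We prove it in full, by a condensed form of the splitting behind O'Neil's lemma [ON] and of the Adams–Garsia level set argument in [A]. For sharpness we start from the test functions of [A] and [FM2], but correct them by local averages instead of projections onto polynomials.

The paper is arranged as follows.

- *Section 2.* Statement of Theorem 3, on Riesz-like kernels, which includes Theorem 1.
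- *Section 3.* The pointwise estimate.
- *Section 4.* The inequalities in Theorem 3.
- *Section 5.* Sharpness. This completes the proof of Theorems 1 and 3.
- *Section 6.* Proof of Theorem 2.
- *Section 7.* Extension to measures of trace type.

## 2. Adams inequalities for Riesz-like potentials on $\mathbb R^n$

Following [FM2], we call $K:\mathbb R^n\setminus\{0\}\to\mathbb R^d$ a *Riesz-like kernel* if, for some $\delta>0$ and some $g:S^{n-1}\to\mathbb R^d$ not identically zero,
$$K(x)=g(x/|x|)\,|x|^{\alpha-n}+O(|x|^{\alpha-n+\delta}),\qquad 0<|x|\le1,\tag{3}$$
$$|K(x)|\le C|x|^{\alpha-n},\tag{4}$$
$$|K(x)-K(y)|\le C|x-y|\max\{|x|^{\alpha-n-1},|y|^{\alpha-n-1}\}.\tag{5}$$
It is *$n$-regular* if, in addition, it is of class $C^n$ and $|\partial^\beta K(x)|\le C|x|^{\alpha-n-|\beta|}$ for $|\beta|\le n$. Every nonzero kernel that is smooth off the origin and homogeneous of degree $\alpha-n$ has all these properties.

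By (3) and (5) the function $g$ is Lipschitz, so
$$A_g=\frac1n\int_{S^{n-1}}|g|^q\,d\omega$$
is finite and positive. On $B_1$ we have $|K(x)|^q=|g(x/|x|)|^q|x|^{-n}+O(|x|^{\delta-n})$, and hence
$$\int_{r<|x|<1}|K|^q\,dx=A_g\log r^{-n}+O(1),\qquad 0<r\le1.\tag{6}$$

We write $Tf(x)=K*f(x)=\int K(x-y)\cdot f(y)\,dy$, for $f:\mathbb R^n\to\mathbb R^d$ such that
$$\int_{\mathbb R^n}|f(y)|(1+|y|)^{\alpha-n}dy<\infty.\tag{7}$$
Every compactly supported $f\in L^p$ satisfies (7).

**Theorem 3.** *Let $K$ be a Riesz-like kernel. There is $C=C(\alpha,n,K)$ such that, if $f$ satisfies (7) and*
$$\|f\|_p^p+\|Tf\|_p^p\le1,\tag{8}$$
*then for every measurable $E$ with $|E|<\infty$*
$$\int_E\exp\Big[\frac{|Tf|^q}{A_g}\Big]dx\le C(1+|E|),\tag{9}$$
*and*
$$\int_{\mathbb R^n}\exp_N\Big[\frac{|Tf|^q}{A_g}\Big]dx\le C.\tag{10}$$
*If $K$ is $n$-regular, then $A_g^{-1}$ cannot be increased in (10), nor in (9) for any given $E$ with $|E|>0$.*

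Theorem 1 is the case $K=|x|^{\alpha-n}$, where $A_g=|B_1|$. Theorem 3 contains [FM2, Thm. 5], and needs neither the sign condition on $K$ nor the alternative pointwise condition on $f$ imposed there. Kernels of arbitrary sign are also covered by [MQ, Thm. 1].

From now on $C$ denotes positive constants that depend only on $\alpha$, $n$ and the kernel, and may change at each occurrence.

## 3. Proof of Theorem 3: the pointwise estimate

Recall that $\rho=|B_1|^{-1}\chi_{B_1}$. By (4),
$$(\rho*|K|)(x)\le C(1+|x|)^{\alpha-n}.\tag{11}$$
So if $f$ satisfies (7), then $\rho*|K|*|f|$ is finite everywhere. By Fubini's theorem, the integral defining $Tf$ converges absolutely a.e., and $\rho*Tf=(\rho*K)*f$ everywhere.

**Lemma 4.** *There is a kernel $W\ge0$, depending only on $K$, such that*
$$W(x)\le C|x|^{\alpha-n},\qquad\int_{|x|>r}W^q\,dx\le A_g\log r^{-n}+C\quad(0<r\le1),\tag{12}$$
*and such that, for every $f$ satisfying (7),*
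$$|Tf|\le W*F,\qquad F=\max\{|f|,|Tf|\},\tag{13}$$
*at each point where the integral defining $Tf$ converges absolutely.*

**Proof.** From $Tf=(K-\rho*K)*f+\rho*Tf$ we get
$$|Tf|\le\big(|K-\rho*K|+\rho\big)*F.$$
For $|x|<2$, (4) and (11) give $|K-\rho*K|+\rho\le|K|\chi_{B_1}+C$. For $|x|\ge2$, (5) gives
$$|K(x)-\rho*K(x)|\le\sup_{|z|\le1}|K(x)-K(x-z)|\le C|x|^{\alpha-n-1}.$$
Thus (13) holds with
$$W(x)=|K(x)|\chi_{B_1}(x)+C(1+|x|)^{\alpha-n-1}.$$
The first bound in (12) follows from (4). On $B_1$ the mean value theorem gives $W^q\le|K|^q+CW^{q-1}\le|K|^q+C|x|^{-\alpha}$, and outside $B_1$ we have $W^q\le C|x|^{-n-q}$. The second bound now follows from (6). ///

## 4. Proof of the inequalities in Theorem 3

**Proposition 5.** *Let $W\ge0$ satisfy (12). If $F\ge0$ and $\|F\|_p\le1$, then for every measurable $E$ with $|E|<\infty$*
$$\int_E\exp\Big[\frac{(W*F)^q}{A_g}\Big]dx\le C(1+|E|).$$

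**Proof.** After dividing $W$ by $A_g^{1/q}$ we may take $A_g=1$. Let $v=W*F$, let
$$v^*(\tau)=\inf\{\lambda\ge0:\ |\{v>\lambda\}|\le\tau\}$$
be its decreasing rearrangement, and put
$$h(t)=v^*(e^{-t})^q,\qquad D(t)=t-h(t),\qquad t\ge0.$$
Then
$$\int_Ee^{v^q}dx\le\int_0^{|E|}e^{v^*(\tau)^q}d\tau\le\int_0^\infty e^{-D(t)}dt+|E|\,e^{-D(0)}.$$
It is therefore enough to prove that
$$D\ge-C,\qquad\big|\{t\ge0:\ D(t)\le\lambda\}\big|\le C\lambda\quad(\lambda\ge1),\tag{14}$$
since these give $\int_0^\infty e^{-D}dt\le C+C\sum_{k\ge1}(k+1)e^{-k}$.

*Step 1: splitting.* For $s\ge0$ choose a set $S$ of measure $e^{-s}$ on which $F$ is largest, that is, $\{F>F^*(e^{-s})\}\subseteq S\subseteq\{F\ge F^*(e^{-s})\}$. Put
$$m=m(s)=\int_SF^p\,dx,\qquad F_1=F\chi_S,\qquad F_2=F-F_1.$$
Then
$$\|F_1\|_p=m^{1/p},\quad\|F_1\|_1\le e^{-s/q}m^{1/p},\quad\|F_2\|_p\le(1-m)^{1/p},\quad\|F_2\|_\infty\le e^{s/p}m^{1/p}.$$
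For $t\ge s$, let $W_0,W_1,W_2$ be the restrictions of $W$ to the regions
$$|x|\le e^{-t/n},\qquad e^{-t/n}<|x|\le e^{-s/n},\qquad|x|>e^{-s/n}.$$
By (12) and Hölder's inequality, at every point
$$\begin{aligned}
W_2*F_2&\le\|W_2\|_q\|F_2\|_p\le(s+C)^{1/q}(1-m)^{1/p},\\
(W_0+W_1)*F_2&\le\|W_0+W_1\|_1\|F_2\|_\infty\le Ce^{-s/p}\|F_2\|_\infty\le Cm^{1/p},\\
W_2*F_1&\le\|W_2\|_\infty\|F_1\|_1\le Ce^{s/q}\|F_1\|_1\le Cm^{1/p},\\
W_1*F_1&\le\|W_1\|_q\|F_1\|_p\le C(t-s)^{1/q}m^{1/p}.
\end{aligned}$$
The remaining part of $v$ satisfies
$$\|W_0*F_1\|_p^p\le\|W_0\|_1^p\,\|F_1\|_p^p\le Ce^{-t}m.\tag{15}$$
By Chebyshev's inequality it is at most $Cm^{1/p}$ outside a set of measure at most $e^{-t}$. Adding the five parts, we obtain for $0\le s\le t$
$$h(t)^{1/q}\le(s+C)^{1/q}\big(1-m(s)\big)^{1/p}+C(1+t-s)^{1/q}m(s)^{1/p}.\tag{16}$$
In particular $h$ is finite.

*Step 2: Young's inequality.* Multiply (16) by $q\,h(t)^{1/p}$. By Young's inequality, the first term on the right becomes at most $s+C+(q-1)h(t)(1-m(s))$. With $a=1+t-s$ and $b=h(t)m(s)$, the result rearranges to
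$$a+(q-1)b\le D(t)+C+Ca^{1/q}b^{1/p}.$$
The last term is at most $\frac{q-1}2b+Ca$. Using this with $t=s$, so that $a=1$, we get
$$\tfrac{q-1}2\,h(s)m(s)\le D(s)+C,\tag{17}$$
and in particular $D\ge-C$. The same term is also at most $\frac12a+Cb$, which gives
$$t-s\le2D(t)+C+C\,h(t)m(s).\tag{18}$$

*Step 3: level sets.* Let $\lambda\ge1$, and suppose that $2\lambda\le s\le t$ and $D(s),D(t)\le\lambda$. Then $h(s)\ge s/2$, so (17) gives $m(s)\le C\lambda/s$. Also $h(t)\le t+C\le Ct$. Hence (18) yields
$$t-s\le C_1\lambda\,\frac ts$$
for a fixed constant $C_1\ge1$. If $s\ge2C_1\lambda$, this gives first $t\le2s$ and then $t-s\le2C_1\lambda$. So the part of $\{D\le\lambda\}$ in $[2C_1\lambda,\infty)$ has diameter at most $2C_1\lambda$, and $|\{D\le\lambda\}|\le4C_1\lambda$. This proves (14). ///

**Proof of (9) and (10).** By (8), the function $F$ in (13) satisfies
$$\|F\|_p^p\le\|f\|_p^p+\|Tf\|_p^p\le1.$$
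Thus (9) follows from Lemma 4 and Proposition 5.

For (10), apply (9) to $E=\{|Tf|>1\}$, which has measure at most $1$. Outside $E$ the integrand of (10) is at most $e^{1/A_g}|Tf|^p$, because $q(N+1)\ge q(p-1)=p$. ///

**Remark.** Condition (8) was used only through its consequence $\|\max\{|f|,|Tf|\}\|_p\le1$.

## 5. Proof of the sharpness statement in Theorem 3

The usual test functions need a correction, because their potentials need not lie in $L^p$ at infinity when $\alpha\ge n/2$. We obtain it by iterating the operator $L\phi=\phi-\rho*\phi$ of Section 3.

Expanding the power gives $L^n\phi=\phi+\psi*\phi$, where $\psi$ is a fixed bounded function that vanishes for $|x|>n$. Moreover, $L^nK(x)$ is an average of $n$-th order differences of $K$ at $x$, with steps of length at most $1$. As $K$ is $n$-regular,
$$|L^nK(x)|\le C|x|^{\alpha-2n},\qquad|x|\ge2n.\tag{19}$$

For small $\epsilon>0$, let $\phi(y)=|K(-y)|^{q-2}K(-y)$ if $\epsilon<|y|<1$ and $K(-y)\ne0$, and let $\phi(y)=0$ otherwise. All constants below are independent of $\epsilon$. By (4) and (6),
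$$|\phi(y)|\le C|y|^{-\alpha}\chi_{B_1}(y),\qquad M:=\|\phi\|_p^p=T\phi(0)=A_g\log\epsilon^{-n}+O(1).$$
Let $f=L^n\phi$, which has compact support. Since $\|\phi\|_1\le C$, we have
$$|f-\phi|\le C\chi_{B_{n+1}},\qquad\text{and hence}\qquad|Tf-T\phi|\le C.\tag{20}$$
We need three estimates.

(a) $\|f\|_p^p\le M+C$. Indeed, on $B_{n+1}$, (20) gives
$$|f|^p\le|\phi|^p+C(|\phi|^{p-1}+1)\le|\phi|^p+C|y|^{\alpha-n}.$$

(b) $\|Tf\|_p\le C$. For $|x|\ge2n+1$, (19) gives $|Tf(x)|=|(L^nK)*\phi(x)|\le C|x|^{\alpha-2n}$, and $(2n-\alpha)p>n$. For the other $x$ we use (20) and
$$|T\phi(x)|\le C\int_{B_1}|x-y|^{\alpha-n}|y|^{-\alpha}dy\le C\Big(1+\log^+\frac1{|x|}\Big).$$
Here the region $|y|\le2|x|$ contributes at most a constant, by scaling, and elsewhere the integrand is at most $C|y|^{-n}$.

(c) $Tf\ge M-C$ on $B_{\epsilon/2}$. This follows from (20) and (5), since for $|x|<\epsilon/2$
$$|T\phi(x)-T\phi(0)|\le C\epsilon\int_{|y|>\epsilon}|y|^{-n-1}dy\le C.$$

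By (a) and (b), the function $f_\epsilon=(M+C)^{-1/p}f$ satisfies (8) for a suitable $C$. By (c),
$$|Tf_\epsilon|^q\ge\frac{(M-C)^q}{(M+C)^{q-1}}\ge A_g\log\epsilon^{-n}-C\qquad\text{on }B_{\epsilon/2}.\tag{21}$$

If $|E|>0$, we may translate so that $0$ is a density point of $E$. For $\theta>1$ there is then $c>0$ such that, as $\epsilon\to0$,
$$\int_E\exp\Big[\frac\theta{A_g}|Tf_\epsilon|^q\Big]dx\ge c\,|E\cap B_{\epsilon/2}|\,\epsilon^{-\theta n}\longrightarrow\infty.$$
The same functions show that (10) is sharp, since $\exp_N(\tau)\ge\frac12e^\tau$ for large $\tau$. This completes the proof of Theorem 3, and so of Theorem 1. ///

## 6. Proof of Theorem 2

We use the following standard facts; see [S, Ch. IV, V], [H, Thm. 7.1.20] and, for the decay in (ii), [GO, Lemma 1].

(i) $C_c^\infty$ is dense in $W^{\alpha,p}$, and $P:W^{\alpha,p}\to L^p$ is bounded.

(ii) $K_P$ is smooth off the origin. If $u\in C_c^\infty$, then $Pu=O((1+|x|)^{-n-\alpha})$ and $u=K_P*Pu$.

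(iii) If $P$ is scalar, $u\in L^p$, and $Pu\in L^p$ as a distribution, then $u\in W^{\alpha,p}$.

For $u\in C_c^\infty$, the function $f=Pu$ satisfies (7) by (ii). Both inequalities then follow from Theorem 3 with $K=K_P$, for which $A_g^{-1}=\gamma(P)$.

For general $u$, choose $u_k\in C_c^\infty$ converging to $u$ in $W^{\alpha,p}$ and a.e. Divide $u_k$ by $\max\{1,(\|u_k\|_p^p+\|Pu_k\|_p^p)^{1/p}\}$, which tends to $1$, and apply Fatou's lemma.

If $P$ is scalar, sharpness follows from Section 5. Indeed, $u_\epsilon=K_P*f_\epsilon$ lies in $L^p$ and $Pu_\epsilon=f_\epsilon$, so $u_\epsilon\in W^{\alpha,p}$ by (iii).

For $P=\nabla(-\Delta)^{(\alpha-1)/2}$ we use a smoothed logarithm, as in [A]. Fix a smooth radial $\eta$ with $\chi_{B_1}\le\eta\le\chi_{B_2}$, and put
$$w(x)=\int_\epsilon^1\eta(x/r)\,\frac{dr}r,\qquad\ell=\log\frac1\epsilon.$$
Then $w\in C_c^\infty$, $w=\ell$ on $B_\epsilon$, and $0\le w\le\log^+(2/|x|)$. Also
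$$Pw(x)=\int_\epsilon^1(P\eta)(x/r)\,r^{-\alpha-1}dr,$$
where $P\eta$ is a radial vector field supported in $1\le|x|\le2$. Hence $Pw$ is supported in $\epsilon\le|x|\le2$ and is bounded by $C|x|^{-\alpha}$. For $2\epsilon\le|x|\le1$ it equals $-\kappa\,x|x|^{-\alpha-1}$, with $\kappa$ independent of $\epsilon$.

Write $\omega_{n-1}=|S^{n-1}|$. The identity $w(0)=K_P*Pw(0)$ reads $\ell=\kappa c'_\alpha\omega_{n-1}\ell+O(1)$, so $\kappa=(c'_\alpha\omega_{n-1})^{-1}$. Moreover,
$$\|w\|_p^p+\|Pw\|_p^p=\kappa^p\omega_{n-1}\ell+O(1).$$
Let $u_\epsilon$ be $w$ divided by the $p$-th root of this quantity. On $B_\epsilon$,
$$|u_\epsilon|^q=(c'_\alpha)^q\omega_{n-1}\ell+O(1)=\gamma(P)^{-1}\log\epsilon^{-n}+O(1),$$
and we conclude as after (21). ///

**Remark.** The same use of Fatou's lemma extends (9) and (10) to the closure in $L^p$ of the operator $T$, as in [FM2, Cor. 2 and Thm. 7]. The identity of Section 3 also shows that this closure exists. Suppose that $f_k\to0$ and $Tf_k\to u$ in $L^p$, and let $\rho_R=|B_R|^{-1}\chi_{B_R}$. As in Lemma 4, $K-\rho_R*K\in L^1+L^q$. Passing to the limit in $Tf_k-\rho_R*Tf_k=(K-\rho_R*K)*f_k$ gives $u=\rho_R*u$. Hence $|u|\le CR^{-\alpha}\|u\|_p$ a.e. for every $R$, and $u=0$.

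## 7. Inequalities for measures of trace type

The trace version of (9), proved in [FM2, Thm. 18] for kernels of one sign, requires changing only one estimate.

**Theorem 6.** *Let $\nu$ be a positive Borel measure with $\nu(B(x,r))\le Qr^{\sigma n}$ for all $x$ and $r$, where $0<\sigma\le1$. Let $K$ be Riesz-like, and let $f$ satisfy (7) and (8). Then $Tf$ is defined $\nu$-a.e., and for every Borel set $E$ with $\nu(E)<\infty$*
$$\int_E\exp\Big[\frac\sigma{A_g}|Tf|^q\Big]d\nu\le C(1+\nu(E)),\qquad C=C(\alpha,n,K,\sigma,Q).$$

**Proof.** In the proof of Proposition 5, take $v^*$ with respect to $\nu$ and put $h(t)=v^*(e^{-\sigma t})^q$. The splittings of $F$ and $W$ stay the same. Let $r=e^{-t/n}$ and $\beta=\sigma n/2$. Hölder's inequality gives
$$(W_0*F_1)(x)^p\le Cr^\beta\int_{|x-y|\le r}|x-y|^{-\beta}F_1(y)^p\,dy,$$
and summing over dyadic annuli gives $\int_{|x-y|\le r}|x-y|^{-\beta}d\nu(x)\le Cr^{\sigma n-\beta}$. Therefore
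$$\int(W_0*F_1)^p\,d\nu\le Ce^{-\sigma t}m.$$
This replaces (15), and (16) and (14) follow as before. With the normalization $A_g=1$ we obtain
$$\int_Ee^{\sigma v^q}d\nu\le\sigma\int_0^\infty e^{-\sigma D(t)}dt+\nu(E)\,e^{-\sigma D(0)}\le C(1+\nu(E)).$$
In particular $W*F$ is finite $\nu$-a.e. Wherever it is finite, the integral defining $Tf$ converges absolutely, by (7) and because $W\ge|K|\chi_{B_1}$. So (13) holds $\nu$-a.e., and the theorem follows. ///

## References

[A] Adams D.R., *A sharp inequality of J. Moser for higher order derivatives*, Ann. of Math. **128** (1988), 385–398.

[FM1] Fontana L., Morpurgo C., *Adams inequalities on measure spaces*, Adv. Math. **226** (2011), 5066–5119.

[FM2] Fontana L., Morpurgo C., *Sharp exponential integrability for critical Riesz potentials and fractional Laplacians on $\mathbb R^n$*, arXiv:1702.02078.

[FM3] Fontana L., Morpurgo C., *Adams inequalities for Riesz subcritical potentials*, arXiv:1906.07784.

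[GO] Grafakos L., Oh S., *The Kato–Ponce inequality*, Comm. Partial Differential Equations **39** (2014), 1128–1157.

[H] Hörmander L., *The analysis of linear partial differential operators I*, Springer, 1983.

[IMM] Iula S., Maalaoui A., Martinazzi L., *A fractional Moser–Trudinger type inequality in one dimension and its critical points*, Differential Integral Equations **29** (2016), 455–492.

[LL] Lam N., Lu G., *A new approach to sharp Moser–Trudinger and Adams type inequalities: a rearrangement-free argument*, J. Differential Equations **255** (2013), 298–325.

[LR] Li Y., Ruf B., *A sharp Trudinger–Moser type inequality for unbounded domains in $\mathbb R^n$*, Indiana Univ. Math. J. **57** (2008), 451–480.

[MS] Masmoudi N., Sani F., *Higher order Adams' inequality with the exact growth condition*, Commun. Contemp. Math. (2017).

[MQ] Morpurgo C., Qin L., *Sharp Adams inequalities with exact growth conditions on metric measure spaces and applications*, arXiv:2211.02991.

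[ON] O'Neil R., *Convolution operators and $L(p,q)$ spaces*, Duke Math. J. **30** (1963), 129–142.

[Q] Qin L., *Adams inequalities with exact growth condition for Riesz-like potentials on $\mathbb R^n$*, arXiv:2109.08506.

[Ruf] Ruf B., *A sharp Trudinger–Moser type inequality for unbounded domains in $\mathbb R^2$*, J. Funct. Anal. **219** (2005), 340–367.

[S] Stein E.M., *Singular integrals and differentiability properties of functions*, Princeton University Press, 1970.
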